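\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks

\begin{document}

\title[Convergence of the super-droplet method]{Convergence of the super-droplet method for coagulation with advection and sedimentation}
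\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The super-droplet method is a widely used Monte Carlo algorithm for the coalescence of cloud droplets. Its convergence has so far been studied by numerical experiment. In this paper we prove an error estimate for the fully discrete algorithm, including random pairing and multiple coalescence, in any dimension, on any finite time interval and without smallness of the data. We treat bounded kernels and terminal velocities which saturate for large drops. For kernels of gravitational type, mesh size $h$, time step at most $h$ and $N$ particles, the error is of order $h+(Nh^{d-1})^{-1/2}$ up to logarithmic factors. Hence the method converges with a fixed, or even vanishing, mean number of particles per cell. It is the number of particles per grid column which has to grow, and an example shows that this cannot be avoided. The proof is based on one-sided estimates for weighted collision histories.
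\end{abstract}
\maketitle

\section{Introduction}

Rain in warm clouds forms when droplets of different sizes fall at different speeds and merge. Particle-based cloud models describe this process by computational particles, each of which represents many identical droplets. The super-droplet method (SDM) of Shima et al.\ \cite{Shima} is a standard scheme of this kind. It conserves mass, keeps the number of computational particles fixed, and has a cost per time step which is linear in that number.

The method is meant to approximate the Smoluchowski equation with transport,
\begin{equation}\label{eq}
\partial_t f+\operatorname{div}_x\big((u(t,x)+v(m))f\big)=Q(f),
\end{equation}
where
\[
\langle Q(f),\psi\rangle=\frac12\iiint K(m,m')\big[\psi(x,m+m')-\psi(x,m)-\psi(x,m')\big]f(x,dm)f(x,dm')\,dx .
\]
Here $m$ is the mass of a droplet, $u$ the velocity of the air, $v$ the terminal velocity and $K$ the coagulation kernel.

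Whether the SDM converges, and how many particles per cell it needs, has been examined in a series of computational studies \cite{DP,UHL17,UHL20,Ware,ZDP}. The simulations in \cite{ZDP} need about a thousand particles for an isolated cell, and fewer when cells exchange particles; see \cite{UHL20} for the effect of sedimentation. The algorithm also has a systematic bias, caused by its cap on multiple coalescence \cite{Ware}. We are not aware of a convergence proof, even for a single cell.

Rigorous results are available for other stochastic schemes. In the spatially homogeneous case they cover the Marcus--Lushnikov process \cite{CF,Norris}, the mass flow algorithm \cite{EW} and weighted flow algorithms \cite{DRW}. The spatial results in \cite{DF,Patterson,PW} let the number of particles tend to infinity at a fixed interaction range, as does Wagner's theorem on Bird's method for the Boltzmann equation \cite{Wagner}. Limits with a vanishing interaction range are known for different dynamics, for example coagulating Brownian particles \cite{HR} and stochastic or deterministic hard spheres \cite{DHM,Rez}.

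In this paper we refine the mesh size $h$, the time step $\dt$ and the number of particles $N$ simultaneously. For kernels satisfying $K\le K_0(\sigma+|v(m)-v(m')|)$ we show that, up to logarithmic factors, the error is at most of order
\[
h+\dt+\Big(\frac{\sigma+h+\dt}{Nh^d}\Big)^{1/2}.
\]
Gravitational kernels correspond to $\sigma=0$. For them the mean number $Nh^d$ of particles per cell need not be large.

The difficulty in this regime is that no law of large numbers holds within a cell. Averaging takes place only along trajectories, which depend on earlier collisions. Moreover, the merged droplets are placed at the position of the particle with smaller multiplicity, so the droplet distribution does not satisfy a closed equation on the scale of the mesh. We attach to every particle its collision history and an auxiliary weight, which replaces the random loss rate by a deterministic one. We then prove upper bounds for the weighted particles along all relevant trajectories. The matching lower bounds follow from an estimate of the total weight and from conservation of the number of particles.

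Several ingredients are classical. Expansions in collision trees go back to Wild \cite{Wild}. Bounding an upper tail by counting disjoint tuples is a device from random graph theory, see \cite{JR}, and our induction on the size of a history resembles that of Kim and Vu \cite{KV}. To estimate the total weight we restart a deterministic evolution from the numerical state and sum the local defects. This is the principle of the error formula for semiflows \cite{Bressan}, which was applied to cohort methods in \cite{GJMU}. All estimates that we need are proved below.

Section \ref{Algorithm} describes the algorithm. The error estimate is stated and proved in Section \ref{Convergence}. Section \ref{Tests} gives explicit test cases which show that the conditions on $N$ are necessary up to logarithms. The auxiliary results are proved in Sections \ref{Appendix} and \ref{Proofs}.

\section{Notation}

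Let $\T^d=\R^d/\mathbb Z^d$, $d\ge1$. The unit of mass is chosen so that $m\ge1$. We fix $T>0$, $w_*>0$ and $m_*>1$. The state of a particle is
\[
z=(x,w,m)\in\cZ=\T^d\times(0,w_*]\times[1,\infty),
\]
where $w$ is its rescaled multiplicity. We write $\langle F,\psi\rangle=\int\psi\,dF$ and denote push-forwards by $\#$. Let $\pi$ be the projection onto $(x,\min\{m,m_*\})$.

\begin{definition}
For a finite signed measure $F$ on $\cZ$ or on $\T^d\times[1,\infty)$, let $\varrho$ be the least measure on $[1,m_*]$ such that $\pi_\#|F|\le dx\otimes\varrho$. We put
\[
\|F\|=\varrho([1,m_*]),\qquad \|F\|_1=\|F\|+\sum_{i=1}^d\|\partial_{x_i}F\|,
\]
with value $\infty$ if there is no such finite measure. The corresponding Banach spaces are $\cX$ and $\cX^1$.
\end{definition}

The measure $\varrho$ is the supremum of the measures $\pi_\#|F|(A\times\cdot)/|A|$ over dyadic cubes $A$. In particular, Minkowski's inequality holds for time integrals of measures, which we understand setwise. The norm $\|\cdot\|$ is monotone on nonnegative measures. Every $F\in\cX$ has the form $F(x,\cdot)\,dx$, where $F(x,\cdot)$ has total variation at most $\|F\|$. The space $\cX^1$ contains all finite sums of products of a Lipschitz density in $x$ and an arbitrary finite measure in the other variables.

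The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $T,d,w_*,m_*$ and on the quantities $u,v,K_0,\|F_0\|_1$ introduced below.

\section{Presentation of the algorithm}\label{Algorithm}

\subsection{The model}
We assume the following.
\begin{itemize}
\item[(A1)] $u$ and $\nabla_xu$ are continuous on $[0,T]\times\T^d$, and $\operatorname{div}_xu=0$.
\item[(A2)] $v:[1,\infty)\to\R^d$ is Borel, bounded, and constant on $[m_*,\infty)$.
\item[(A3)] $K$ is Borel and symmetric, and for some $\sigma\in[0,1]$
\[
0\le K(m,m')\le K_0\big(\sigma+|v(m)-v(m')|\big).
\]
\item[(A4)] $F_0\in\cX^1$ is a probability measure on $\cZ$, and $f_0=\int w\,F_0(\cdot,dw,\cdot)$.
\end{itemize}
Assumption (A2) expresses the saturation of the fall speed of large raindrops \cite{Beard}. Every bounded kernel satisfies (A3) with $\sigma=1$. The gravitational kernel, which is a cross-section multiplied by $|v(m)-v(m')|$, satisfies (A3) with $\sigma=0$ when the cross-section is capped at some maximal drop size. The measure $F_0$ describes the initial sampling. Constant and size-dependent multiplicities are both allowed.

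\begin{theorem}\label{existence}
Assume (A1)--(A4). Then \eqref{eq} has a unique mild solution on $[0,T]$ which is bounded in $\cX$ and satisfies $f(0)=f_0$. It is nonnegative and bounded in $\cX^1$.
\end{theorem}

\subsection{Super-droplet method (SDM)}
Divide $\T^d$ into cubic cells of side $h$, where $1/h\in\mathbb N$, and let $\dt=T/J$, $J\in\mathbb N$. Put
\[
B(z,z')=\max\{w,w'\}K(m,m'),\qquad
a(z,z')=\frac{\dt}{h^d}B(z,z')\one\{x,x'\text{ lie in the same cell}\}.
\]
The initial states $z_1(0),\dots,z_N(0)$ are independent with law $F_0$. Given the states at step $k$, set $r_{ij}=a(z_i,z_j)/N$ for $i\ne j$ and $r_{ii}=0$. The states at step $k+1$ are obtained as follows, independently in different cells.

\begin{enumerate}
\item In a cell with $n\ge2$ particles, choose $\lfloor n/2\rfloor$ disjoint pairs uniformly at random.
\item For each chosen pair let $p_{ij}=r_{ij}\binom n2/\lfloor n/2\rfloor$. Independently of the other pairs, take $\gamma=\lfloor p_{ij}\rfloor+1$ with probability $p_{ij}-\lfloor p_{ij}\rfloor$, and $\gamma=\lfloor p_{ij}\rfloor$ otherwise. The pair \emph{collides} if $\gamma\ge1$.
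\item For a colliding pair with $w_i\le w_j$, let $\tilde\gamma=\min\{\gamma,\lfloor w_j/w_i\rfloor\}$. If $w_j>\tilde\gamma w_i$, replace $m_i$ by $m_i+\tilde\gamma m_j$ and $w_j$ by $w_j-\tilde\gamma w_i$. Otherwise give both particles the mass $m_i+\tilde\gamma m_j$ and the multiplicity $w_i/2$. Positions do not change.
\item Move every particle along $\dot x=u(t,x)+v(m)$ from time $k\dt$ to $(k+1)\dt$.
\end{enumerate}
This is the collision algorithm of \cite{Shima} with real-valued multiplicities, so that no rounding is needed when $w_i$ is halved. Its output is
\[
\mu^N_k=\frac1N\sum_{i=1}^Nw_i(k)\,\delta_{(x_i(k),m_i(k))}.
\]
We denote by $S_k$ both the transport map in (4) and its action on measures. A collision with $\gamma=1$ and a partner in the state $z'$ changes the state $z$ into
\[
\mathsf c(z,z')=\begin{cases}
(x,w,m+m'),&w<w',\\
(x,w/2,m+m'),&w=w',\\
(x,w-w',m),&w>w'.
\end{cases}
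\]

\section{Convergence of the algorithm}\label{Convergence}

Throughout this section we assume (A1)--(A4) and write
\[
\eps=\frac{\sigma+h+\dt}{Nh^d},\qquad L=\log\frac{eNJ}{h},\qquad r_*=\frac{B_*\dt}{Nh^d},
\]
where $B_*=1+\sup B$. Note that $r_{ij}\le r_*\le C\eps$ and $N\eps\ge1$. The letters $k$ and $t$ denote steps in $\{0,\dots,J\}$. An interval $I$ is a set of consecutive steps, and $|I|$ is its cardinality.

We use three auxiliary results, which are proved in Section \ref{Proofs}. The first concerns the deterministic scheme
\begin{equation}\label{scheme}
F_{k+1}=S_k\big((1-\ell_k)F_k+\Gamma(F_k,F_k)\big),
\end{equation}
where $\ell_k(z)=\int a(z,z')F_k(dz')$ and $\Gamma(F,F')=\mathsf c_\#(a\,F\otimes F')$.

\begin{proposition}\label{meanfield}
For $\dt\le c$, the $F_k$ are probability measures, $\|F_k\|\le C$, $\ell_k\le C\dt\le\frac12$, and
\[
\Big\|\int w\,F_k(\cdot,dw,\cdot)-f(k\dt)\Big\|\le C(h+\dt).
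\]
The term $h$ may be omitted if $F_0$ is invariant under translations in $x$.
\end{proposition}

A \emph{line with velocity $b$} is a solution of $\dot\xi=u(\cdot,\xi)+b$ on $[0,T]$, where $b$ belongs to the range of $v$. We write $\xi_k=\xi(k\dt)$.

\begin{lemma}\label{lines}
For every $R\ge1$ and any two lines $\xi,\xi'$ with velocities $b,b'$,
\[
\frac{\dt}{h^d}\big(\sigma+h+|b-b'|\big)\,\#\{k:\operatorname{dist}(\xi_k,\xi'_k)\le Rh\}\le C_RN\eps .
\]
\end{lemma}

A cell with $n$ particles is \emph{crowded} if $nr_*>\frac12$. In any other cell $p_{ij}\le nr_*\le\frac12$, so $\gamma\in\{0,1\}$. Let $\lambda_i=\sum_jr_{ij}$, and let $\cF_k$ be the $\sigma$-field generated by the initial states and the first $k$ steps.

\begin{lemma}\label{pairing}
Consider, at step $k$, a cell with $n\ge1$ particles which is not crowded. Let $P$ be a set of $q$ disjoint pairs of its particles, $U$ a set of its other particles, and $A=U\cup\bigcup P$. Given $\cF_k$, the probability that all pairs in $P$ collide and no particle of $U$ collides equals $\chi\,G\prod_{ij\in P}r_{ij}$, where $G=1$ if $U=\emptyset$, and
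\begin{gather}
1\le\chi\le\min\big\{6^q,\ e^{8q(q-1)/n}\big\},\label{chi}\\
0\le G\le\exp\Big(-(1-9r_*|A|)_+\sum_{i\in U}\sum_{j\notin A}r_{ij}\Big),\label{Gup}\\
G\ge1-\sum_{i\in U}\lambda_i-6q|U|r_*\qquad\text{if }q\le1.\label{Glow}
\end{gather}
\end{lemma}

\begin{theorem}\label{main}
Let $f$ be the solution from Theorem \ref{existence}. There is a constant $C$, independent of $N,h,\dt$ and $\sigma$, such that for every bounded Borel function $\psi$ on $\T^d\times[1,\infty)$
\[
\E\max_{0\le k\le J}\big|\langle\mu^N_k-f(k\dt),\psi\rangle\big|\le C\|\psi\|_\infty\big(h+L\dt+L^4\sqrt\eps\big).
\]
The term $h$ may be omitted if $F_0$ is invariant under translations in $x$.
\end{theorem}

\begin{remark}\label{regimes}
Let $\dt\le h\to0$, with $N$ and $J$ bounded by a power of $1/h$. If $\sigma=0$, the method converges as soon as $Nh^{d-1}/|\log h|^8\to\infty$. With a fixed mean number of particles per cell, the error is then $O(h^{1/2}|\log h|^4)$. For a general bounded kernel it suffices that $Nh^d/|\log h|^8\to\infty$. The theorem also covers the box model, that is, $h=1$ with homogeneous data. There the error is $O(L\dt+L^4N^{-1/2})$.
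\end{remark}

The proof occupies the rest of this section. It uses the parameters
\[
M=\lceil C_1L\rceil,\qquad\Lambda=C_2L^2,\qquad\eta=C_3\Lambda\sqrt{M\eps},\qquad e_*=L\dt+L^4\sqrt\eps,
\]
where $C_1,C_2,C_3\ge1$ will be chosen in this order. Both $\mu_k^N$ and $f$ have total mass at most $w_*$. We may therefore assume that $e_*$ is smaller than a constant, which is chosen last. Then $M\dt$, $M\eta$ and $M^2\eps$ are as small as we wish. Until $C_3$ is fixed in Lemma \ref{stop}, the generic constants do not depend on it.

\subsection{Collision histories and weights}

A \emph{history} at step $0$ is a label $i\in\{1,\dots,N\}$. A history at step $t+1$ is either a symbol $\alpha^+$, where $\alpha$ is a history at step $t$, or an ordered pair $(\alpha,\beta)$ of histories at step $t$ with no common label. The pair is said to have a collision at step $t$. Every history has a state, which depends only on the initial states of its labels:
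\[
z(i)=z_i(0),\qquad z(\alpha^+)=S_tz(\alpha),\qquad z((\alpha,\beta))=S_t\,\mathsf c(z(\alpha),z(\beta)).
\]
We denote the step of a history $\tau$ by $t(\tau)$, and the number of its labels, or \emph{size}, by $|\tau|$. The histories from which $\tau$ is built are its \emph{ancestors}, and their collisions count as collisions of $\tau$. A sequence $\alpha,\alpha^+,\dots,\alpha^{+p}$ is called a \emph{flight}. The positions along a flight lie on a line. The ancestors of $\tau$, together with $\tau$, form $2|\tau|-1$ flights.

A history is \emph{admissible} if $|\tau|\le M$ and no two of its collisions occur at the same step. Let $\cH$ be the set of admissible histories with $t(\tau)\le J$. Counting binary trees, labels and steps gives $|\cH|\le(J+1)M(4NJ)^M$.

Erasing the labels of a history gives its \emph{shape}. We allow shapes of all sizes. To every shape $\omega$ we attach a measure, by $F^\bullet=F_0$ at step $0$ and
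\[
F^{\omega^+}=S_t\big((1-\ell_t)F^\omega\big),\qquad F^{(\omega,\omega')}=S_t\Gamma(F^\omega,F^{\omega'}).
\]
By \eqref{scheme}, $F_t$ is the sum of $F^\omega$ over all shapes at step $t$. The next lemma is also proved in Section \ref{Proofs}.

\begin{lemma}\label{shapes}
The sum of $F^\omega(\cZ)$ over the inadmissible shapes at any given step is at most $C(\dt+e^{-cM})$.
\end{lemma}

We fix $C_1$ so that $e^{-cM}\le1/N$.

We now add some bookkeeping, which has no influence on the algorithm. At step $k$, particle $i$ is either \emph{tracked} or \emph{discarded}. A tracked particle carries a history $\tau_i\in\cH$ at step $k$ and a weight $g_i>0$. A discarded particle has $g_i=0$ and remains discarded. Initially $\tau_i=i$ and $g_i=e^{-\eta}$. Put
\[
\lambda_i^g=\sum_jg_jr_{ij},\qquad\lambda_i^b=\lambda_i-\lambda_i^g=\sum_j(1-g_j)r_{ij}.
\]
In passing from step $k$ to step $k+1$, we discard all particles in crowded cells. In the other cells we use the following rules.
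\begin{itemize}
\item A tracked particle $i$ which does not collide receives the history $\tau_i^+$ and the weight $g_i(1-\ell_k(z_i))\exp(\lambda_i^g)$.
\item If two tracked particles $i,j$ collide and $(\tau_i,\tau_j)\in\cH$, they receive the histories $(\tau_i,\tau_j)$ and $(\tau_j,\tau_i)$, respectively. Both receive the weight $e^{-\eta}g_ig_j$.
\item After any other collision both particles are discarded.
\end{itemize}
A tracked particle satisfies $z_i=z(\tau_i)$, and $i$ is the leftmost label of $\tau_i$. A history is \emph{realized} if some particle carries it. Each maximal realized flight has a \emph{charge}. The charge is $1$ if the flight begins at step $0$. If it begins after a collision of $i$ and $j$, the charge is the product $g_ig_j$ of their weights before that collision.

For $\tau\in\cH$ with $t(\tau)\le k$, let $W_k(\tau)=g_i(t(\tau))/N$ if $\tau$ is realized by particle $i$, and $W_k(\tau)=0$ if it is not realized. For later histories we use the recursion
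\begin{equation}\label{W}
\begin{split}
W_k(\alpha^+)&=\big(1-\ell_t(z(\alpha))\big)W_k(\alpha),\\
W_k((\alpha,\beta))&=a(z(\alpha),z(\beta))\,W_k(\alpha)W_k(\beta),\qquad t=t(\alpha)\ge k.
\end{split}
\end{equation}
Thus $W_k$ follows the particles up to step $k$ and a deterministic evolution afterwards. If $\tau$ has shape $\omega$, independence of the initial states gives, by induction,
\begin{equation}\label{mean}
\E\big[W_0(\tau)\Psi(z(\tau))\big]=(e^{-\eta}/N)^{|\tau|}\langle F^\omega,\Psi\rangle
\end{equation}
for every Borel function $\Psi\ge0$.

Suppose that $k<t(\tau)$ and $W_k(\tau)>0$. The ancestors of $\tau$ at step $k$ are then carried by a set $A$ of at most $M$ particles. The history prescribes a set $P$, consisting of at most one pair, which is to collide at step $k$. The remaining particles of $A$ form a set $U$ and are not to collide. If no particle of $A$ is in a crowded cell, the definitions give
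\begin{equation}\label{ratio}
\frac{W_{k+1}(\tau)}{W_k(\tau)}=\one\{P\text{ collides},\ U\text{ does not}\}\prod_{i\in U}e^{\lambda_i^g}\prod_{ij\in P}\frac{e^{-\eta}}{r_{ij}}.
\end{equation}
If some particle of $A$ is in a crowded cell, or if $W_k(\tau)=0$, then $W_{k+1}(\tau)=0$ almost surely.

\subsection{Upper bounds for the weighted particles}

Let $\Xi$ be the set of lines whose initial positions and velocities belong to fixed $h$-nets of $\T^d$ and of the range of $v$, with $|\Xi|\le Ch^{-2d}$. By Gronwall's inequality, there is a constant $R$ with the following property. For every line $\xi'$ there is $\xi\in\Xi$ whose velocity differs from that of $\xi'$ by at most $h$, and such that the cell of $\xi'_k$ lies within distance $Rh$ of $\xi_k$ for all $k$. We say that $\tau$ is \emph{near} $\xi$ if its position is within $Rh$ of $\xi_{t(\tau)}$.

Fix a Borel function $\Psi:\cZ\to[0,1]$. Let $\Phi$ be the following indexed family of nonnegative functions on $\cH$.
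\begin{itemize}
\item[(a)] For $\alpha\in\cH$ and an interval $I\subset[t(\alpha),J]$,
\[
\phi(\tau)=a\big(z(\alpha^{+(t(\tau)-t(\alpha))}),z(\tau)\big)\one\{t(\tau)\in I\}.
\]
\item[(b)] For $\xi\in\Xi$ with velocity $b$ and an interval $I$,
\[
\phi(\tau)=\dt\,h^{-d}\big(\sigma+h+|v(m(\tau))-b|\big)\one\{t(\tau)\in I,\ \tau\text{ is near }\xi\},
\]
where $m(\tau)$ is the mass in the state $z(\tau)$.
\item[(c)] For $\xi\in\Xi$ and an interval $I$, let $\phi(\tau)=\dt\,h^{-d}$ if $t(\tau)\in I$, $\tau$ is near $\xi$, and no $\beta$ with $\tau=\beta^{+p}$, $p\ge1$, has both these properties. Otherwise let $\phi(\tau)=0$.
\item[(d)] For every step $t$, $\phi(\tau)=\Psi(z(\tau))\one\{t(\tau)=t\}$, and the same with $1-\Psi$ in place of $\Psi$.
\end{itemize}
In cases (a), (b) and (d) the function has the form $\tilde\phi(t(\tau),z(\tau))$. In case (c) it is bounded by such a function, obtained by dropping the last requirement. Put $\langle\phi\rangle=\sum_t\langle F_t,\tilde\phi(t,\cdot)\rangle$. Proposition \ref{meanfield} gives $\langle\phi\rangle\le C$ in all cases, and $\langle\phi\rangle\le C|I|\dt$ in cases (a)--(c). Lemma \ref{lines} and the inequality $N\eps\ge\max\{1,\dt\,h^{-d}\}$ give
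\begin{equation}\label{flightsum}
\sum_{p=0}^{J-t(\tau)}\phi(\tau^{+p})\le CN\eps\qquad\text{for all }\phi\in\Phi,\ \tau\in\cH.
\end{equation}
We fix $C_2$ so that $\Lambda\ge M$ and so that $|\cH|$, $|\Phi|$ and $NM(J+1)^2$ are at most $e^\Lambda$.

Let $\cP(k,\nu)$ be the statement
\begin{equation}\label{P}
\sum_{\tau\in\cH,\ |\tau|\le\nu}W_k(\tau)\phi(\tau)\le\langle\phi\rangle+\eta\qquad\text{for all }\phi\in\Phi.
\end{equation}
Let $\kappa$ be the first step $k$ at which $\cP(k,M)$ fails, with $\kappa=\infty$ if there is none. It is a stopping time.

\begin{lemma}\label{weights}
If the histories of particle $i$ during an interval $I\subset[0,\kappa)$ form a flight, then
\begin{equation}\label{flux}
\sum_{k\in I}\lambda_i^g(k)\le\sum_{k\in I}\ell_k(z_i(k))+\eta\le C|I|\dt+\eta.
\end{equation}
Up to and including step $\kappa$, the weights on a realized flight do not exceed its charge, and
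\begin{equation}\label{mono}
g_i(k)\le1,\qquad g_i(k')\le e^\eta g_i(k)\qquad\text{for }k\le k'\le\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{flux} follows from $\cP(\max I,M)$ with a function of type (a). Hence, up to step $\kappa$, the weight grows by a factor of at most $e^\eta$ along any part of a flight. A maximal flight begins with $e^{-\eta}$ times its charge, so its weights never exceed the charge. By induction all charges and weights are at most $1$. Finally, the charge $g_ig_j$ of a new flight of particle $i$ is at most the last weight on its preceding flight. This gives the second inequality in \eqref{mono}.
\end{proof}

\begin{lemma}\label{extension}
Assume $\cP(k,\nu-1)$, and let $\alpha\in\cH$ with $t(\alpha)\ge k$. Let $\mathcal D$ consist of $\alpha$ and all pairs in $\cH$ of size at most $\nu$ which have $\alpha$ as an ancestor. Then
\[
\sum_{\tau\in\mathcal D}W_k(\tau)\le CW_k(\alpha).
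\]
\end{lemma}

\begin{proof}
An element of $\mathcal D$ is obtained from $\alpha$ by successive collisions with partners $\beta_1,\beta_2,\dots$ of size at most $\nu-1$. At each collision the pair can be ordered in two ways. By \eqref{W}, the ratio $W_k(\tau)/W_k(\alpha)$ is at most the product of the factors $a(\cdot,z(\beta_p))W_k(\beta_p)$. The first argument of $a$ lies on an admissible flight determined by the earlier choices.

Divide $\{0,\dots,J\}$ into at most $C$ intervals on which $\langle\phi\rangle+\eta\le\frac14$ for all functions of type (a). Sum over the partners, beginning with the last one. Exactly $p$ collisions within a given interval contribute a factor of at most $(2\cdot\frac14)^p$. Hence each interval contributes a factor of at most $2$.
\end{proof}

Every admissible descendant of $\alpha$ of size at most $\nu$ equals $\tau^{+p}$ for some $\tau\in\mathcal D$ and $p\ge0$, and $W_k(\tau^{+p})\le W_k(\tau)$. We shall use the lemma together with this observation.

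For a label $l$, let $Y_l(k)$ be the total charge of the maximal realized flights which contain $l$ and begin no later than step $k$.

\begin{lemma}\label{yule}
There is an event $\Omega_1$ of probability at least $1-e^{-3\Lambda}$ on which $Y_l(k)\le C\Lambda$ for all $l$ and all steps $k\le\kappa$.
\end{lemma}

\begin{proof}
Let $k<\kappa$. The increment $Y_l(k+1)-Y_l(k)$ is at most the sum of $2g_ig_j$ over the colliding pairs of tracked particles in uncrowded cells for which $\tau_i$ or $\tau_j$ contains $l$. Write its exponential as the product of the factors $1+(e^{2g_ig_j}-1)\one\{ij\text{ collides}\}$ and expand. We have $e^{2y}-1\le7y$ on $[0,1]$ and $\chi\le6^q$ by \eqref{chi}. Therefore
\[
\E\big[e^{Y_l(k+1)-Y_l(k)}\mid\cF_k\big]\le\exp\Big(42\sum_{i:\,l\in\tau_i}g_i\lambda_i^g\Big).
\]
Apply Markov's inequality to the resulting supermartingales, stopped at $\kappa$, and take a union bound. With probability at least $1-e^{-3\Lambda}$, for all $l$ and all steps $k_1<k_2\le\kappa$,
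\[
Y_l(k_2)-Y_l(k_1)\le4\Lambda+42\sum_{k_1\le k<k_2}\ \sum_{i:\,l\in\tau_i}g_i\lambda_i^g .
\]
By Lemma \ref{weights}, the double sum is at most $(C(k_2-k_1)\dt+\eta)Y_l(k_2)$. Hence $Y_l(k_2)\le2Y_l(k_1)+8\Lambda$ whenever $(k_2-k_1)\dt\le c$. Since $Y_l(0)=1$, a bounded number of iterations proves the claim.
\end{proof}

\begin{lemma}\label{stop}
If $C_3$ is large enough, then $\Prob(\kappa<\infty)\le2e^{-3\Lambda}$.
\end{lemma}

\begin{proof}
Fix a step $k$, a size $1\le\nu\le M$ and $\phi\in\Phi$. Let $\mathcal E$ be the event that $\Omega_1$ occurs, $\kappa=k$, $\cP(k,\nu-1)$ holds, and the inequality in \eqref{P} fails for this $\nu$ and $\phi$. These events cover $\Omega_1\cap\{\kappa<\infty\}$, and there are at most $e^{2\Lambda}$ of them. It is thus enough to prove that $\Prob(\mathcal E)\le e^{-5\Lambda}$.

Put $X(\tau)=W_k(\tau)\phi(\tau)\one\{|\tau|\le\nu\}$. If $\phi$ is of type (a), let $\mathcal L$ be the set of labels of the history $\alpha$ which defines it. Otherwise let $\mathcal L=\emptyset$. For an integer $s\ge1$ define
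\[
Z=\one\{\kappa\ge k\}\sum_{(\tau^1,\dots,\tau^s)}\ \prod_{p=1}^sX(\tau^p)\,\exp\Big(-\sum_{p<p'}O(\tau^p,\tau^{p'})\Big).
\]
The sum runs over tuples in $\cH$ whose label sets are pairwise disjoint and disjoint from $\mathcal L$. The overlap $O(\tau,\tau')$ is the sum of $16/n$ over the steps before $k$ at which $\tau$ and $\tau'$ both have a realized collision in the same cell. Here $n$ is the number of particles in that cell at that step.

\medskip\noindent\textbf{Step 1: Lower bound for $Z$ on $\mathcal E$.}
We claim that on $\mathcal E$, for every label $l$,
\begin{equation}\label{degree}
\sum_{\tau\ni l}X(\tau)\le C\Lambda\eps.
\end{equation}
The contributing histories with $t(\tau)\le k$ lie on realized flights. By \eqref{flightsum} and Lemma \ref{weights} they contribute at most $C\eps Y_l(k)$. A contributing history with $t(\tau)>k$ has a realized ancestor at step $k$ which contains $l$. The sum of $W_k$ over these ancestors is at most $Y_l(k)/N$. By Lemma \ref{extension} and \eqref{flightsum}, their descendants contribute at most $C\eps Y_l(k)$. Now \eqref{degree} follows from Lemma \ref{yule}.

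A history with a realized collision in a given cell at a given step contains the label of one of the $n$ particles which are there. As $\tau$ has fewer than $M$ collisions, \eqref{degree} implies
\[
\sum_{\tau'}O(\tau,\tau')X(\tau')\le CM\Lambda\eps .
\]
Choose $\tau^1,\dots,\tau^s$ successively. At each choice at most $sM$ labels are forbidden. Since $e^{-y}\ge1-y$ and $\sum_\tau X(\tau)>\langle\phi\rangle+\eta$, each summation contributes at least $\langle\phi\rangle+\eta-CsM\Lambda\eps$. Take
\[
s=\big\lfloor c_1\eta/(M\Lambda\eps)\big\rfloor
\]
with a small constant $c_1$. Then $s\ge1$, because $M\eps$ is small, and
\begin{equation}\label{Zlow}
Z\ge\big(\langle\phi\rangle+\eta/2\big)^s\qquad\text{on }\mathcal E.
\end{equation}

\medskip\noindent\textbf{Step 2: Expectation of $Z$.}
Fix a tuple in the sum and put $\Pi_t=\prod_pW_t(\tau^p)$. Let $t<\kappa$ and $\Pi_t>0$. Let $A$, $P$ and $U$ be the unions of the sets which appear in \eqref{ratio} at step $t$ for those $\tau^p$ with $t(\tau^p)>t$. These unions are disjoint, since the label sets are disjoint, and $|A|\le sM$. By \eqref{mono} we have $\lambda_i\ge\lambda_i^g$. Applying \eqref{ratio}, \eqref{chi} and \eqref{Gup} in each cell, we obtain $\E[\Pi_{t+1}\mid\cF_t]\le e^{\Theta_t}\Pi_t$, where
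\[
\Theta_t=\sum_{\text{cells}}\frac{8q(q-1)}n+9r_*sM\sum_{i\in U}\lambda_i^g+\sum_{i,j\in A}r_{ij}.
\]
In the first sum, which runs over nonempty cells, $q$ is the number of pairs of $P$ in the cell. The inequality is trivial if $A$ meets a crowded cell. Set $\Theta_t=0$ when $\Pi_t=0$. It follows that
\[
\E\Big[\one\{\kappa\ge k\}\,\Pi_k\exp\Big(-\sum_{t<k}\Theta_t\Big)\Bigm|\cF_0\Big]\le\Pi_0 .
\]

Suppose that $\kappa\ge k$ and $\Pi_k>0$, and sum $\Theta_t$ over $t<k$. An admissible history has at most one collision per step, so the first term sums to $\sum_{p<p'}O(\tau^p,\tau^{p'})$. The tuple consists of at most $2sM$ flights. By \eqref{flux}, the second term sums to at most $Cs^2M^2\eps$. The same bound holds for the third term, by Lemma \ref{lines} applied to each pair of flights. Hence
\[
\E[Z\mid\cF_0]\le e^{Cs^2M^2\eps}\sum_{(\tau^1,\dots,\tau^s)}\prod_pW_0(\tau^p)\,\tilde\phi\big(t(\tau^p),z(\tau^p)\big).
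\]
Condition on the initial states of the labels in $\mathcal L$. This fixes $\tilde\phi$ and $\langle\phi\rangle$, and the factors of each product are independent. A shape $\omega$ has at most $N^{|\omega|}$ labellings. By \eqref{mean}, the conditional expectation of $Z$ is at most $e^{Cs^2M^2\eps}\langle\phi\rangle^s$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Since $\langle\phi\rangle\le C$, the conditional Markov inequality and \eqref{Zlow} give
\[
\Prob(\mathcal E)\le\exp\big(Cs^2M^2\eps-cs\eta\big).
\]
We have $sM^2\eps\le c_1\eta$ because $M\le\Lambda$. For $c_1$ small, the exponent is therefore at most $-c\eta^2/(M\Lambda\eps)=-cC_3^2\Lambda$. It remains to choose $C_3$ with $cC_3^2\ge5$.
\end{proof}

\subsection{The error estimate}

\begin{proof}[Proof of Theorem \ref{main}]
The constant $C_3$ is now fixed, so that $M(\dt+\eta)+M^2\eps\le Ce_*$. Define the deficit
\[
D_t=1-\one\{\kappa=\infty\}\frac1N\sum_ig_i(t)\in[0,1].
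\]
We first show that $\E D_J\le Ce_*$.

\medskip\noindent\textbf{Step 1: Summation of local defects.}
Fix a step $t$, and for $k\le t$ let $V_k$ be the sum of $W_k(\tau)$ over all $\tau\in\cH$ with $t(\tau)=t$. Then $V_t=N^{-1}\sum_ig_i(t)$. An admissible shape $\omega$ has at least $(1-M^2/N)N^{|\omega|}$ labellings. By \eqref{mean}, Lemma \ref{shapes} and $1/N\le\eps$,
\begin{equation}\label{V0}
\E V_0\ge1-M\eta-M^2/N-C(\dt+1/N)\ge1-Ce_*.
\end{equation}

Let $k<\min\{t,\kappa\}$ and consider a term with $W_k(\tau)>0$. Take $A,P,U$ as in \eqref{ratio}, and put $q=|P|\le1$, $\lambda_U^g=\sum_{i\in U}\lambda_i^g$ and $\lambda_U^b=\sum_{i\in U}\lambda_i^b\ge0$. By \eqref{flux} for a single step, $\lambda_U^g\le CM(\dt+\eta)\le1$. If $A$ meets no crowded cell, \eqref{chi} and \eqref{Glow} show that the conditional expectation of \eqref{ratio} is at least
\[
e^{-\eta q}e^{\lambda_U^g}\big(1-\lambda_U^g-\lambda_U^b-6qMr_*\big)_+\ge1-(\lambda_U^g)^2-2\lambda_U^b-q(\eta+12Mr_*).
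\]
Let $o_i=1$ if particle $i$ is in a crowded cell, and $o_i=0$ otherwise. In all cases we get
\[
W_k(\tau)-\E[W_{k+1}(\tau)\mid\cF_k]\le CW_k(\tau)\Big(e_*q+\sum_{i\in A}\big(e_*\lambda_i^g+\lambda_i^b+o_i\big)\Big).
\]
By Lemma \ref{extension} with $\alpha=\tau_i$, the sum of $W_k(\tau)$ over the terms with $i\in A$ is at most $Cg_i/N$. By the same lemma with $\alpha=(\tau_i,\tau_j)$, the sum over the terms with $q=1$ is at most $CN^{-1}\sum_{i,j}g_ig_jr_{ij}$. Consequently
\begin{equation}\label{defect}
V_k-\E[V_{k+1}\mid\cF_k]\le\frac CN\sum_ig_i\big(e_*\lambda_i^g+\lambda_i^b+o_i\big).
\end{equation}

Each particle carries at most $M$ maximal flights, so \eqref{flux} gives $\sum_{k<\kappa}g_i\lambda_i^g\le C+M\eta\le C$. For $k\le\kappa$ we have $W_k(\tau)\le1$, by \eqref{W}, \eqref{mono} and $a/N\le r_*\le1$. Thus $V_{t\wedge\kappa}\le e^\Lambda$, and Lemma \ref{stop} gives
\[
\E D_t\le1-\E V_{t\wedge\kappa}+2e^{-2\Lambda}.
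\]
Summing \eqref{defect} and using \eqref{V0}, we arrive at
\begin{equation}\label{D1}
\E D_t\le Ce_*+\frac CN\,\E\sum_{k<t\wedge\kappa}\sum_ig_i(\lambda_i^b+o_i).
\end{equation}

\medskip\noindent\textbf{Step 2: Losses caused by the missing weight.}
Let $k<\kappa$. The symmetry of $r_{ij}$ gives
\[
\sum_ig_i\lambda_i^b=\sum_j(1-g_j)\lambda_j^g.
\]
A function of type (c) with $I=\{k\}$ shows that in every cell $r_*\sum_ig_i\le C(\dt+\eta)\le\frac14$. In a crowded cell we therefore have $r_*\sum_j(1-g_j)\ge\frac14$. Hence
\begin{equation}\label{zeta}
\sum_ig_i(\lambda_i^b+o_i)\le\sum_j(1-g_j)\zeta_j,\qquad
\zeta_j=\lambda_j^g+4o_jr_*\sum_{i\text{ in the cell of }j}g_i .
\end{equation}

We claim that for every particle $j$, tracked or not, and every interval $I\subset[0,\kappa)$,
\begin{equation}\label{zetasum}
\sum_{k\in I}\zeta_j(k)\le C(|I|\dt+\eta).
\end{equation}
Every change of the mass of $j$ increases it by at least $1$. By (A2), the interval $I$ splits into at most $\lceil m_*\rceil$ intervals on each of which $v(m_j)$ is constant and the positions of $j$ lie on one line. It suffices to treat one such interval. Let $\xi\in\Xi$ approximate this line.

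By (A3), the sum of $\lambda_j^g$ is bounded by a constant times the left-hand side of \eqref{P} at step $\max I$, for $\nu=M$ and the function of type (b) given by $\xi$ and $I$. A maximal realized flight contributes to the second term of $\zeta_j$ at most once, because particles in a crowded cell are discarded. At that step it is near $\xi$. By \eqref{mono}, its weight is then at most $e^\eta$ times its weight at the first step of $I$ at which it was near $\xi$. The sum of the second terms is therefore controlled in the same way by the function of type (c). This proves \eqref{zetasum}.

\medskip\noindent\textbf{Step 3: Bound for the deficit.}
For $k\le k'$ and $k<\kappa$, \eqref{mono} implies
\begin{equation}\label{mono2}
1-g_j(k)\le1-\one\{\kappa=\infty\}g_j(k')+\eta .
\end{equation}
Choose steps $0=t_0<\dots<t_{p_*}=J$ with $p_*\le C$, so close to each other that the right-hand side of \eqref{zetasum} for $I=[t_{p-1},t_p)$, multiplied by the constant in front of the sum in \eqref{D1}, is at most $\frac12$. Then \eqref{D1}--\eqref{mono2} yield
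\[
\E D_{t_p}\le Ce_*+\frac12\sum_{p'=1}^p\big(\E D_{t_{p'}}+\eta\big).
\]
Absorbing the term $p'=p$ and arguing by induction, we obtain $\E D_J\le Ce_*$.

\medskip\noindent\textbf{Step 4: Conclusion.}
On $\{\kappa=\infty\}$, the functions of type (d) and \eqref{mono2} give, for every step $k$,
\[
\frac1N\sum_i\Psi(z_i(k))\le\frac1N\sum_ig_i(k)\Psi(z_i(k))+D_k\le\langle F_k,\Psi\rangle+2\eta+D_J .
\]
The same holds with $1-\Psi$ in place of $\Psi$. Since $F_k$ is a probability measure, and $D_J=1$ on $\{\kappa<\infty\}$, it follows that
\[
\E\max_k\Big|\frac1N\sum_i\Psi(z_i(k))-\langle F_k,\Psi\rangle\Big|\le2\eta+\E D_J\le Ce_*.
\]
Take $\Psi(z)=\frac12+w\psi(x,m)/(2w_*\|\psi\|_\infty)$ and apply Proposition \ref{meanfield}.
\end{proof}

\section{Test cases}\label{Tests}

The following examples can be computed by hand. In all of them $u=0$, and initially the positions are uniform and $w=1$. In the first two we take $h\le\frac12$.

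\subsection{Test Case 1}
Let $d\ge2$, $v(m)=-\one\{m\ge2\}\,\mathbf e_d$ and $K=K_0|v(m)-v(m')|$, so that $\sigma=0$. The initial mass is $1$ or $2$ with equal probabilities. In \eqref{eq} the number of droplets with $m\ge2$ stays equal to $\frac12$. Hence $\langle f(T),\one\{m=1\}\rangle=\frac12e^{-K_0T/2}$.

In the algorithm, a particle which is alone in its vertical column of cells never collides. Therefore
\[
\E\langle\mu_J^N,\one\{m=1\}\rangle\ge\tfrac12(1-h^{d-1})^{N-1}\ge\tfrac12e^{-2Nh^{d-1}}.
\]
If $Nh^{d-1}\le n_0$ along a sequence of discretizations, the method does not converge for any $K_0>4n_0/T$, whatever the time step.

\subsection{Test Case 2}
Let $v=0$ and $K=K_0$, so that $\sigma=1$. The exact number of droplets at time $T$ is $(1+K_0T/2)^{-1}$. A particle which is alone in its cell never collides, so $\E\langle\mu_J^N,1\rangle\ge e^{-2Nh^d}$. If $Nh^d$ stays bounded, convergence fails for large $K_0$.

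\subsection{Test Case 3}
If $\psi$ has positive variance under $F_0$, the central limit theorem shows that the error at step $0$ is already of order $N^{-1/2}$. For the box model, and for $d=1$, $\sigma=0$, $\dt\le h$, we have $\eps\le C/N$. In these two cases the term $L^4\sqrt\eps$ in Theorem \ref{main} is optimal up to the logarithmic factor.

\subsection{Conclusions}
In the scaling of Remark \ref{regimes}, the theorem and the test cases determine, up to logarithms, how many particles the SDM needs in order to converge for a whole class of kernels. For general bounded kernels the number per cell has to tend to infinity. For kernels of gravitational type only the number per column has to do so. This is consistent with the reduced particle requirements observed in simulations with several cells \cite{UHL20,ZDP}.

We do not claim that the power of $\eps$ is optimal in the remaining cases. Unbounded kernels, condensation and feedback of the droplets on the flow are not covered by the theorem.

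\section{Appendix}\label{Appendix}

\subsection{Derivation of the equation for super-droplets}
For $F,F'\in\cX$ define
\[
\langle\cQ(F,F'),\Psi\rangle=\iiint B(z,z')\big[\Psi(\mathsf c(z,z'))-\Psi(z)\big]F(x,dw\,dm)F'(x,dw'dm')\,dx,
\]
where $z$ and $z'$ have the same position $x$. Let $\bar F$ be obtained from $F$ by averaging $F(x,\cdot)$ over each cell. Then \eqref{scheme} reads
\begin{equation}\label{scheme2}
F_{k+1}=S_k\big(F_k+\dt\,\cQ(F_k,\bar F_k)\big).
\end{equation}
This is a splitting scheme for the equation
\begin{equation}\label{ext}
\partial_tF+\operatorname{div}_x\big((u+v(m))F\big)=\cQ(F,F),\qquad F(0)=F_0.
\end{equation}
For $\Psi(z)=w\psi(x,m)$, each of the three cases in the definition of $\mathsf c$ gives
\begin{multline*}
\Psi(\mathsf c(z,z'))+\Psi(\mathsf c(z',z))-\Psi(z)-\Psi(z')\\
=\min\{w,w'\}\big[\psi(x,m+m')-\psi(x,m)-\psi(x,m')\big].
\end{multline*}
Moreover, $B\min\{w,w'\}=ww'K$. By symmetrization, $f=\int w\,F(\cdot,dw,\cdot)$ solves \eqref{eq} whenever $F$ solves \eqref{ext}.

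\section{Proofs}\label{Proofs}

In this section $t$ again denotes continuous time.

\begin{proof}[Proof of Theorem \ref{existence}]
We construct a nonnegative solution of \eqref{ext} which is bounded in $\cX^1$.

\medskip\noindent\textbf{Step 1: Local solutions.}
Let $S(t,t')$ be the push-forward by the flow of $u+v(m)$. This flow preserves volume and depends on $(w,m)$ only through $\min\{m,m_*\}$. Hence $S(t,t')$ is an isometry of $\cX$. By the chain rule and the transport equation,
\begin{equation}\label{transport}
\|S(t,t')F\|_1\le C\|F\|_1,\qquad\|S(t,t')F-F\|\le C|t-t'|\,\|F\|_1.
\end{equation}
Let $\varrho,\varrho'$ be the dominating measures of $F,F'$. Let $\varrho\star\varrho'$ be the image of $\varrho\otimes\varrho'$ under $(m,m')\mapsto\min\{m+m',m_*\}$. Then
\[
\pi_\#|\cQ(F,F')|\le B_*\,dx\otimes\big(2\|F'\|\varrho+\varrho\star\varrho'\big).
\]
The same bound holds for the gain part alone, and $\varrho'$ also dominates $\bar F'$. Together with the product rule this gives
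\begin{equation}\label{bilinear}
\begin{gathered}
\|\cQ(F,F')\|\le C\|F\|\|F'\|,\qquad\|\Gamma(F,F')\|\le C\dt\,\|F\|\|F'\|,\\
\|\cQ(F,F')\|_1\le C\big(\|F\|_1\|F'\|+\|F\|\|F'\|_1\big).
\end{gathered}
\end{equation}
The contraction principle yields a unique local mild solution in $\cX^1$. By Gronwall's inequality it can be continued as long as $\|F(t)\|$ stays bounded. To see that it is nonnegative, add $\beta F$ to both sides of \eqref{ext} before iterating, with a large constant $\beta$. Indeed, $\cQ(F,F)+\beta F\ge0$ when $F\ge0$ and $B_*\|F\|\le\beta$.

\medskip\noindent\textbf{Step 2: A priori bound.}
A collision changes $\pi(z)$ only if $m<m_*$ and the mass becomes $m+m'$. Thus, for $F\ge0$,
\begin{equation}\label{gain}
\pi_\#\cQ(F,F)\le B_*\,dx\otimes\big(\varrho|_{[1,m_*)}\star\varrho\big),
\end{equation}
and the same holds for $\cQ(F,\bar F)$. Let $y_j(t)$ be the norm of the restriction of $F(t)$ to $\{m<\min\{j+1,m_*\}\}$. All masses are at least $1$, so $y_0=0$, and \eqref{gain} implies
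\[
y_j(t)\le\|F_0\|+B_*\int_0^ty_{j-1}^2\,dt',\qquad
\|F(t)\|\le\|F_0\|+B_*\int_0^ty_{\lceil m_*\rceil}\|F\|\,dt'.
\]
Induction on $j\le\lceil m_*\rceil$ and Gronwall's inequality give $\|F(t)\|\le C$. Hence the solution exists on $[0,T]$, and $\|F(t)\|_1\le C$.

By Section \ref{Appendix}, $f=\int w\,F(\cdot,dw,\cdot)$ is the required solution of \eqref{eq}. The operator $Q$ satisfies the same bilinear bound in $\cX$ as $\cQ$, which gives uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meanfield}]
The scheme conserves total mass, and $\ell_k\le B_*\dt\|F_k\|$. It preserves positivity as long as this bound is at most $\frac12$. Until then, Step 2 of the preceding proof applies to \eqref{scheme2}, with sums in place of integrals, and gives $\|F_k\|\le C$ with $C$ independent of $\dt$. For $\dt\le c$, induction shows that these properties hold for all $k\le J$.

Let $F$ solve \eqref{ext} and put $\hat F_k=F(k\dt)$. Duhamel's formula, \eqref{transport} and \eqref{bilinear} give $\|F(t)-F(t')\|\le C|t-t'|$, and then
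\[
\big\|\hat F_{k+1}-S_k\big(\hat F_k+\dt\,\cQ(\hat F_k,\hat F_k)\big)\big\|\le C\dt^2 .
\]
Moreover, for any $H\in\cX^1$,
\[
\|\bar H-H\|\le h^{-d}\int_{[-h,h]^d}\|H(\cdot+y)-H\|\,dy\le Ch\|H\|_1 .
\]
Comparing with \eqref{scheme2}, we find
\[
\|F_{k+1}-\hat F_{k+1}\|\le(1+C\dt)\|F_k-\hat F_k\|+C\dt(h+\dt),
\]
and the estimate follows by iteration. If $F_0$ is invariant under translations, so is $F(t)$, because the flow preserves volume. Cell averaging then leaves $\hat F_k$ unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lines}]
Put $\beta=|b-b'|$. It suffices to show that
\[
\beta\dt\,\#\{k:\operatorname{dist}(\xi_k,\xi_k')\le Rh\}\le C_R(h+\dt).
\]
Choose a constant $\theta>0$ with $\theta\|\nabla_xu\|_\infty\le\frac12$ and $2\theta\sup|v|\le\frac14$. The claim is immediate if $\theta\beta\le4Rh$, so assume the contrary.

Let $t_0$ be a time at which the distance is at most $Rh$. Lift $\xi-\xi'$ to a curve $y$ in $\R^d$ with $|y(t_0)|\le Rh$. Then $|\dot y-(b-b')|\le\|\nabla_xu\|_\infty|y|$. By Gronwall's inequality there is a constant $t_*>0$ such that $|y|\le\theta\beta\le\frac14$ on $[t_0,t_0+t_*]\cap[0,T]$. On this interval $|y|$ is the distance on the torus, and the component of $\dot y$ along $b-b'$ is at least $\beta/2$. Hence the interval contains at most $1+4Rh/(\beta\dt)$ steps with $|y|\le Rh$. All steps in question are covered by at most $1+T/t_*$ such intervals.
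\end{proof}

\begin{proof}[Proof of Lemma \ref{pairing}]
If $n$ is odd, add a dummy particle whose rates are zero. The pairing is then a uniform perfect matching of $n_*=2\lceil n/2\rceil$ objects, and $p_{ij}=(n_*-1)r_{ij}\le nr_*\le\frac12$.

The probability that all pairs of $P$ collide is $\chi\prod_Pr_{ij}$, where
\[
\chi=\prod_{j=0}^{q-1}\frac{n_*-1}{n_*-1-2j}\ge1 .
\]
Each factor is nonincreasing in $n_*\ge2q$. So, for $q\ge1$, we have $\chi\le(2q)^q/q!\le6^q$. If $4(q-1)\ge n_*$, this is at most $e^{8q(q-1)/n}$. Otherwise the inequality $(1-y)^{-1}\le e^{2y}$ on $[0,\frac12]$ gives $\chi\le e^{2q(q-1)/(n_*-1)}$. This proves \eqref{chi}.

Given these collisions, the other $n'=n_*-2q$ objects form a uniform perfect matching $\mathfrak m$. Assume that $U\ne\emptyset$. For a pair $e$ of these objects let $\tilde p_e=p_e$ if $e$ meets $U$, and $\tilde p_e=0$ otherwise. For $0\le\theta\le1$ put
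\[
H_\theta(\mathfrak m)=\prod_{e\in\mathfrak m}(1-\theta\tilde p_e),\qquad G(\theta)=\E H_\theta(\mathfrak m).
\]
Then $G=G(1)$. The union bound gives $G\ge1-\frac{n_*-1}{n'-1}\sum_{i\in U}\lambda_i$. For $q=0$ this is \eqref{Glow}. For $q=1$ we have $n_*\ge4$ and $2\lambda_i/(n_*-3)\le2(n_*-1)r_*/(n_*-3)\le6r_*$, which again gives \eqref{Glow}.

To prove \eqref{Gup}, write
\[
-G'(\theta)=\sum_e\frac{\tilde p_e}{n'-1}\,\E\Big[\prod_{e'\in\mathfrak m\setminus\{e\}}(1-\theta\tilde p_{e'})\Bigm|e\in\mathfrak m\Big].
\]
Fix $e=ij$, and let $i',j'$ be the partners of $i,j$ in $\mathfrak m$. If $e\notin\mathfrak m$, replace the pairs $ii'$, $jj'$ by $ij$, $i'j'$. The result is a uniform matching containing $e$, since each such matching has exactly $n'-1$ preimages. The only new factor in the product comes from $i'j'$. The conditional expectation is thus at least
\[
\E\big[H_\theta(\mathfrak m)\big(1-nr_*\one\{i'\in U\text{ or }j'\in U\}\big)\big].
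\]
Transposing two objects changes at most two factors of $H_\theta$, and all factors lie in $[\frac12,1]$. Under the law with density $H_\theta/G(\theta)$, each possible partner of a given object therefore has probability at most $4/(n'-1)$. Since $n\le(n'-1)+2q+1$,
\[
n\min\Big\{1,\frac{8|U|}{n'-1}\Big\}\le8|U|+2q+1\le9|A|.
\]
Using also $G'\le0$ and $p_e/(n'-1)\ge r_e$, we conclude that
\[
-\frac{G'(\theta)}{G(\theta)}\ge(1-9r_*|A|)_+\sum_{i\in U}\sum_{j\notin A}r_{ij}.
\]
Integration over $[0,1]$ proves \eqref{Gup}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shapes}]
For $\theta>1$ let $H_k$ be the sum of $\theta^{|\omega|}F^\omega$ over the shapes at step $k$. Then $H_0=\theta F_0$ and
\[
H_{k+1}=S_k\big((1-\ell_k)H_k+\Gamma(H_k,H_k)\big).
\]
By \eqref{bilinear}, the numbers $y_k=\|H_k-F_k\|$ satisfy
\[
y_0=(\theta-1)\|F_0\|,\qquad y_{k+1}\le y_k+C\dt\,(y_k+y_k^2).
\]
For a constant $\theta$ close enough to $1$ we obtain $y_k\le1$ for all $k\le J$. Hence the shapes of size larger than $M$ have total mass at most $2\theta^{-M}$.

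For $j<k$, let $F_k^{j}$ be the sum of $F^\omega$ over the shapes at step $k$ which have a collision at step $j$. Then $\|F^j_{j+1}\|=\|\Gamma(F_j,F_j)\|\le C\dt$, and
\[
F^j_{k+1}\le S_k\big(F_k^j+\Gamma(F_k^j,F_k)+\Gamma(F_k,F_k^j)\big).
\]
Thus $\|F^j_k\|\le C\dt$.

Finally, let $F_k^*$ be the sum over the shapes at step $k$ which have two simultaneous collisions. In a pair, two such collisions belong either to the same component or to different components. So $F_0^*=0$ and
\[
F^*_{k+1}\le S_k\Big(F_k^*+\Gamma(F_k^*,F_k)+\Gamma(F_k,F_k^*)+\sum_{j<k}\Gamma(F_k^j,F_k^j)\Big).
\]
The last sum has norm at most $CJ\dt^3\le C\dt^2$. Iteration gives $\|F_k^*\|\le C\dt$, which completes the proof.
\end{proof}

\end{document}
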